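# Sobolev inequalities with optimal exponents for all functions along the Sasaki–Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins proved a uniform $L^2$ Sobolev inequality for basic functions along the Sasaki–Ricci flow with $c_1^B>0$. We prove uniform $L^p$ Sobolev–Poincaré inequalities for all functions, including the isoperimetric case $p=1$, and we show that the horizontal gradient alone suffices. For basic functions we improve the exponent. All exponents are optimal, and the Reeb field may be irregular. The constants depend only on the dimension, on $p$, and on bounds for the diameter and the gradient of the Ricci potential. We also obtain uniform two-sided Gaussian bounds for the sub-Laplacian, and an isoperimetric inequality along collapsing Kähler–Ricci flows.

## 1. Introduction

Let $(S,g,\xi,\eta,\Phi)$ be a Sasaki manifold of dimension $m=2n+1\ge3$, and put $Q=2n+2$. All manifolds are closed and connected. Let $\nabla^Hf$ be the projection of $\nabla f$ to $H=\ker\eta$. A function is *basic* if $\xi f=0$. Integrals, norms and heat kernels refer to the Riemannian measure $\mu$, **normalized to have mass one**.

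The normalized Sasaki–Ricci flow [SWZ] is $\partial_tg^T=-\mathrm{Ric}^T+\kappa g^T$. Here $\kappa>0$, and the transverse Ricci form is basic-cohomologous to $\kappa$ times the transverse Kähler form. The flow preserves $\xi$ and the total volume.

### Previous results

Collins [C2] proved that along this flow
$$\|f\|_{2m/(m-2)}^2\le C\big(\|\nabla f\|_2^2+\|f\|_2^2\big)\qquad\text{for basic } f. \tag{1.1}$$
This extended the Kähler–Ricci flow results of Q. S. Zhang [Z] and Ye [Y].

If $\xi$ is quasi-regular, basic functions live on a Fano orbifold, where the uniform $L^2$ Sobolev inequality holds with dimension $2n$ (see [W]). Tian and Q. S. Zhang [TZ] proved the uniform $L^1$ inequality on Fano manifolds, which covers basic functions when $\xi$ is regular.

For general functions, horizontal Sobolev inequalities and heat kernel bounds are known under a pointwise lower bound on $\mathrm{Ric}^T$ [BaG, BBG, BK]. No such uniform bound is available along a general flow. To my knowledge, (1.1) is the best previous Sobolev inequality valid for arbitrary Reeb fields.

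### New results

**Theorem A.** *Let $g(t)$, $t\ge0$, be a normalized Sasaki–Ricci flow with $c_1^B>0$. There is $C=C(g(0),p)$ such that the following hold on $(S,g(t))$ for every $t\geq 0$ and every $f\in C^\infty(S)$ with $\int f=0$.*

*(a) If $1\le p<Q$, then*
$$\|f\|_{Qp/(Q-p)}\le C\|\nabla^Hf\|_p .$$

*(b) If $1\le p<m$, then*
$$\|f\|_{mp/(m-p)}\le C\,\|\nabla^Hf\|_p^{1-1/m}\big(\|\xi f\|_p+\|f\|_p\big)^{1/m}\quad\text{and}\quad \|f\|_{mp/(m-p)}\le C\|\nabla f\|_p .$$

*(c) If $1\le p<2n$ and $f$ is basic, then*
$$\|f\|_{2np/(2n-p)}\le C\|\nabla f\|_p .$$

*None of the exponents on the left can be increased on any Sasaki manifold.*

Inequality (1.1) follows from the special case of (b) in which $p=2$ and $f$ is basic. The cases $p=1$ are isoperimetric inequalities. Parts (a) and (b) appear to be new even for regular Reeb fields.

Theorem A follows from a statement about a single metric. For horizontal fields $X,V$, let $D_VX$ be the horizontal part of $\nabla_VX$, so that $DX\in\operatorname{End}H$. For $K>0$, consider these conditions on a Riemannian manifold and a Sasaki manifold, respectively:
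$$\int\mathrm{Ric}(Y,Y)\ge-\int\big(K^2|Y|^2+2K|Y||\nabla Y|\big)\quad\text{for all smooth vector fields }Y, \tag{$\mathrm R_K$}$$
$$\int\mathrm{Ric}^T(X,X)\ge-\int\big(K^2|X|^2+2K|X||DX|\big)\quad\text{for all smooth horizontal }X. \tag{$\mathrm T_K$}$$
They follow from a gradient bound on a Ricci potential (Lemma 2.1).

**Theorem B.** *If a Sasaki manifold satisfies $(\mathrm T_K)$ and has diameter at most $\delta$, then (a), (b) and (c) hold with $C=C(n,p,K,\delta)$.*

**Theorem C.** *If a Riemannian manifold of dimension $m\ge2$ satisfies $(\mathrm R_K)$ and has diameter at most $\delta$, then*
$$\|f\|_{mp/(m-p)}\le C(m,p,K,\delta)\|\nabla f\|_p$$
*for $1\le p<m$ and all smooth $f$ with $\int f=0$.*

The argument of [TZ] assumes a formula for the Ricci tensor which implies $(\mathrm R_K)$. It also assumes an $L^2$ Sobolev inequality and two-sided Euclidean volume bounds. Theorem C removes these last two assumptions, so it applies under collapse.

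**Corollary.** *Let $X$ be a compact Kähler manifold of complex dimension $n$ with semi-ample canonical bundle. Along $\partial_t\omega=-\mathrm{Ric}(\omega)-\omega$, the inequality of Theorem C holds with $m=2n$, uniformly in $t$, for every $1\le p<2n$.*

L. Zhang and Z. Zhang [ZZ] recently proved the $L^2$ Sobolev inequality for this flow. The corollary extends it to the endpoint $p=1$.

Finally, let $d_{cc}$ be the Carnot–Carathéodory distance, and let $k_s$ be the heat kernel of $\Delta_H=\operatorname{div}\nabla^H=\Delta-\xi^2$.

**Theorem D.** *In the setting of Theorem B, suppose also that $\mathrm{Vol}(g)\ge v>0$. There is $C=C(n,K,\delta,v)$ such that, for $r,s\in(0,1]$,*
$$C^{-1}r^Q\le\mu(B_{cc}(x,r))\le Cr^Q,$$
$$C^{-1}s^{-Q/2}e^{-Cd_{cc}(x,y)^2/s}\le k_s(x,y)\le Cs^{-Q/2}e^{-d_{cc}(x,y)^2/(Cs)} .$$
*These bounds hold uniformly along the flow of Theorem A.*

### Method

The proof has three main steps:

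1. a heat semigroup gradient estimate under $(\mathrm R_K)$ alone (§3);
2. a logarithmic Sobolev inequality that separates the horizontal and Reeb directions (§4);
3. a two-parameter family of smoothing operators (§5).

Several ingredients are borrowed. Integrating the Ricci potential by parts comes from [TZ], and separate horizontal and vertical Bochner formulas come from [BaG]. We use Gross's varying exponent and the Bakry–Émery entropy method (see [BGL]), the log-Harnack argument of [RW], and the smoothing and truncation method of [BCLS, L]. Sturm [St] proved gradient estimates under *scalar* distributional Ricci bounds, whereas $(\mathrm R_K)$ allows tensor-valued ones.

Except where a Ricci flow is explicitly mentioned, the metric is now fixed and $t$ is the time in $P_t=e^{t\Delta}$.

## 2. The curvature conditions

We use the standard identities [BG], with the sign convention $\Phi=\nabla\xi$. For $X$ horizontal,
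$$(\nabla_Y\Phi)Z=\eta(Z)Y-\langle Y,Z\rangle\xi,\qquad \mathrm{Ric}(X+z\xi,X+z\xi)=\mathrm{Ric}^T(X,X)-2|X|^2+2nz^2. \tag{2.1}$$
Since $\Phi$ is skew and $\Phi\xi=0$, we get
$$\operatorname{div}X=\operatorname{tr}DX,\qquad D(\Phi X)=\Phi DX,\qquad \operatorname{div}(\Phi\nabla f)=2n\,\xi f. \tag{2.2}$$

**Lemma 2.1.** *Suppose that $u$ is smooth and basic, $|\nabla u|\le A$, and*
$$\mathrm{Ric}^T(X,X)+\tfrac12\big(\nabla^2u(X,X)+\nabla^2u(\Phi X,\Phi X)\big)\ge-A|X|^2\qquad(X\in H).$$
*Then $(\mathrm T_K)$ holds with $K=K(n,A)$. Likewise, a Kähler metric with $\mathrm{Ric}(\omega)+i\partial\bar\partial u\ge-A\omega$ and $|\nabla u|\le A$ satisfies $(\mathrm R_K)$ with $K=K(n,A)$.*

*Proof.* Since $\nabla u$ is horizontal,
$$\Big|\int\nabla^2u(X,X)\Big|=\Big|\int\big((Xu)\operatorname{tr}DX+\langle\nabla u,D_XX\rangle\big)\Big|\le(\sqrt{2n}+1)A\int|X||DX| .$$
Apply this to $X$ and to $\Phi X$, using (2.2). In the Kähler case replace $D,\Phi$ by $\nabla,J$. ∎

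**Lemma 2.2.** *If $K\ge1$, then $(\mathrm T_K)$ implies $(\mathrm R_{2K})$.*

*Proof.* Write $Y=X+z\xi$ with $X$ horizontal. For $V\in H$ we have $(\nabla_VY)^H=D_VX+z\Phi V$. Thus $|DX|\le|\nabla Y|+\sqrt{2n}\,|z|$, and
$$2K|X||DX|\le2K|X||\nabla Y|+K^2|X|^2+2nz^2 .$$
By (2.1), $\int\mathrm{Ric}(Y,Y)\ge-\int\big((2K^2+2)|X|^2+2K|X||\nabla Y|\big)$. ∎

We may always assume $K\ge1$ in $(\mathrm T_K)$.

Applying $(\mathrm R_K)$ to $\sqrt\psi\,Y$, with $\psi>0$ smooth, gives
$$\int\mathrm{Ric}(Y,Y)\psi\ge-\int\big(K^2|Y|^2+2K|Y||\nabla Y|+K|Y|^2|\nabla\log\psi|\big)\psi . \tag{2.3}$$
Under $(\mathrm T_K)$ the same inequality holds for horizontal $Y$, with $\mathrm{Ric}^T$, $DY$ and $\nabla^H\log\psi$ in place of $\mathrm{Ric}$, $\nabla Y$ and $\nabla\log\psi$.

## 3. The gradient estimate

A *density* is a smooth function $\rho>0$ with $\int\rho=1$. Its entropy is $\mathrm{Ent}(\rho)=\int\rho\log\rho\ge0$.

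If $\rho_t=P_t\rho$ and $w=\log\rho_t$, then $\partial_tw=\Delta w+|\nabla w|^2$. For every smooth time-dependent $F$, integration by parts gives
$$\frac d{dt}\int F\rho_t=\int\big(\partial_tF-\Delta F-2\langle\nabla w,\nabla F\rangle\big)\rho_t . \tag{3.1}$$
We also use the entropy inequality. If $\pi$ is a probability measure, $F\ge0$ and $\int F\,d\pi=1$, then
$$\int F\varphi\,d\pi\le\int F\log F\,d\pi+\log\int e^\varphi\,d\pi . \tag{3.2}$$

**Proposition 3.1.** *On a Riemannian manifold of dimension $m\ge2$ satisfying $(\mathrm R_K)$,*
$$|\nabla P_tf|^2\le2e^{C_mK^2t}\,P_t|\nabla f|^2\qquad\text{for all smooth } f \text{ and all } t>0 .$$

*Proof.* Rescale the metric so that $K=1$.

**Step 1: a weighted Bochner inequality.** Let $q\ge3/2$ and $\varepsilon>0$, and set
$$h=(|\nabla f|^2+\varepsilon)^{1/2},\qquad G=|\nabla^2f|^2+q|\nabla h|^2 .$$
Bochner's formula gives
$$\mathcal B_q(f):=\Delta h^q-qh^{q-2}\langle\nabla f,\nabla\Delta f\rangle=qh^{q-2}\big(|\nabla^2f|^2+(q-2)|\nabla h|^2+\mathrm{Ric}(\nabla f,\nabla f)\big).$$
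Since $|\nabla h|\le|\nabla^2f|$ and $q\ge3/2$, the first two terms in the bracket sum to at least $G/5$.

Let $\rho$ be a density, and apply (2.3) with $Y=\nabla f$ and $\psi=h^{q-2}\rho$. Using $|q-2|\le q$ and Young's inequality,
$$\begin{aligned}\int\mathrm{Ric}(\nabla f,\nabla f)\psi&\ge-\int\big(h^2+2h|\nabla^2f|+qh|\nabla h|+h^2|\nabla\log\rho|\big)\psi\\&\ge-\int\Big(\tfrac1{10}G+\big(11+\tfrac52q\big)h^2+h^2|\nabla\log\rho|\Big)\psi .\end{aligned}$$
As $11+\frac52q\le10q$, we obtain
$$\int\mathcal B_q(f)\rho\ge\frac q{10}\int h^{q-2}G\rho-10q^2\int h^q\rho-q\int h^q|\nabla\log\rho|\,\rho . \tag{3.3}$$

**Step 2: exponential integrability.** We claim there is $c=c(m)\in(0,1]$ such that, for every density $\rho$,
$$\int\exp\big(c\sqrt t\,|\nabla\log\rho_t|\big)\rho_t\le2\qquad(0<t\le1). \tag{3.4}$$

In Step 1 take $f=w=\log\rho_t$, $\varepsilon=1$ and $q\ge2$. Put $J_q=\int h^q\rho_t$. The equation for $w$ gives
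$$\partial_th^q-\Delta h^q-2\langle\nabla w,\nabla h^q\rangle=-\mathcal B_q(w).$$
So (3.1) and (3.3) yield
$$J_q'\le-\frac q{10}\int h^{q-2}G\rho_t+10q^2J_q+qJ_{q+1}.$$
On the other hand, integration by parts and Cauchy–Schwarz give
$$\begin{aligned}J_{q+2}-J_q=\int h^q\langle\nabla w,\nabla\rho_t\rangle&\le\int h^q\big(\sqrt m\,|\nabla^2w|+q|\nabla h|\big)\rho_t\\&\le\frac12J_{q+2}+\frac{m+q}2\int h^{q-2}G\rho_t .\end{aligned}$$
Now use $m+q\le mq$ and $qJ_{q+1}\le\frac1{20m}J_{q+2}+5mq^2J_q$. This gives
$$J_q'\le-\frac1{20m}J_{q+2}+C_mq^2J_q .$$

Let $y=J_q^{2/q}$. Jensen's inequality gives $J_{q+2}\ge yJ_q$, so
$$y'\le-\frac{y^2}{10mq}+2C_mqy .$$
By ODE comparison, $y(t)\le10mq/t+20mC_mq^2$. Hence
$$\|\nabla w\|_{L^q(\rho_t\mu)}\le C_m'\,q/\sqrt t\qquad(0<t\le1)$$
for $q\ge2$, and then for all $q\ge1$ after doubling $C'_m$. Expanding the exponential and using $k^k\le e^kk!$ proves (3.4).

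**Step 3: a varying exponent.** Let $t\le t_0:=c^2/144$. For $0\le s\le t$ define
$$\frac1{q(s)}=\frac23-\frac{2\sqrt s}c,\qquad h_s=(|\nabla P_{t-s}f|^2+\varepsilon)^{1/2},\qquad\mathcal N(s)=\Big(\int h_s^{q(s)}\rho_s\Big)^{1/q(s)} .$$
Then $3/2\le q\le2$ and $q'/q^2=1/(c\sqrt s)$. Put $F=(h_s/\mathcal N)^q$, so that $\int F\rho_s=1$. Differentiating and using (3.3),
$$\begin{aligned}(\log\mathcal N)'&=\frac{q'}{q^2}\int F\log F\,\rho_s+\frac1{q\mathcal N^q}\int\mathcal B_q(P_{t-s}f)\rho_s\\&\ge\frac1{c\sqrt s}\int F\log F\,\rho_s-20-\int F|\nabla\log\rho_s|\rho_s\\&\ge-20-\frac{\log2}{c\sqrt s}.\end{aligned}$$
The last line uses (3.2) and (3.4). Since $\frac{20}{144}+\frac{\log2}6<\frac{\log2}2$, integration gives $\mathcal N(0)\le\sqrt2\,\mathcal N(t)$.

Letting $\varepsilon\to0$ and using $q(t)\le2$,
$$\Big(\int|\nabla P_tf|^{3/2}\rho\Big)^{4/3}\le2\int|\nabla f|^2\rho_t=2\int\big(P_t|\nabla f|^2\big)\rho .$$
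Let $\rho$ concentrate at a point. Then $|\nabla P_tf|^2\le2P_t|\nabla f|^2$ for $t\le t_0$. Iteration proves the result for all $t$. ∎

Let $p_t(x,y)$ be the kernel of $P_t$.

**Corollary 3.2.** *Assume $(\mathrm R_K)$, and put $\Lambda=2e^{C_mK^2}$. Then*
$$\|\nabla P_tf\|_\infty\le\sqrt{\Lambda/(2t)}\,\|f\|_\infty\qquad(0<t\le1), \tag{3.5}$$
$$\mathrm{Ent}\big(p_{1/2}(x,\cdot)\big)\le\log p_1(x,y)+\tfrac12\Lambda\,d(x,y)^2 . \tag{3.6}$$
*If the diameter is at most $\delta$, then for every density $\rho$ and every $f$ with $\int f=0$,*
$$\mathrm{Ent}(P_1\rho)\le\tfrac12\Lambda\delta^2,\qquad\|f\|_1\le e^{\Lambda\delta^2/2}\|f-P_1f\|_1 . \tag{3.7}$$

*Proof.* Inequality (3.5) follows from
$$P_t(f^2)-(P_tf)^2=2\int_0^tP_s|\nabla P_{t-s}f|^2\,ds\ge\frac{2t}\Lambda|\nabla P_tf|^2 .$$

For (3.6), let $\gamma:[0,\frac12]\to M$ be a minimizing geodesic from $y$ to $x$. Put $v_s=\log p_{1-s}(x,\cdot)$. By Proposition 3.1,
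$$\frac d{ds}(P_sv_s)(\gamma(s))=-P_s|\nabla v_s|^2+\langle\nabla P_sv_s,\gamma'\rangle\le\frac\Lambda4|\gamma'|^2=\Lambda\,d(x,y)^2 .$$
Integrating gives (3.6).

Given $x$, choose $y$ with $p_1(x,y)\le1$. Then (3.6) gives $\mathrm{Ent}(p_{1/2}(x,\cdot))\le\Lambda\delta^2/2$. Since $P_1\rho$ is an average of these kernels and $\mathrm{Ent}$ is convex, the first part of (3.7) follows.

Since $\mathrm{Ent}\ge0$, (3.6) also gives $p_1\ge\theta:=e^{-\Lambda\delta^2/2}$. If $\int f=0$, then $P_1f(x)=\int(p_1(x,\cdot)-\theta)f$. Hence $\|P_1f\|_1\le(1-\theta)\|f\|_1$, which proves the second part. ∎

## 4. An anisotropic logarithmic Sobolev inequality

**Lemma 4.1.** *Let $N\ge1$ and $A\ge0$. Suppose that $I\ge0$ is $C^1$ on $[0,1]$ and that, for some function $Z$,*
$$Z\ge I^2/N,\qquad I'\le-2Z+A\big(\sqrt{IZ}+I\big).$$
*Then $\int_0^1I\,dt\le\frac N2\log(1+I(0))+C(N,A)$.*

*Proof.* Where $I\ge1$ we have $\sqrt{IZ}+I\le2NZI^{-1/2}$. So wherever $I\ge I_*:=\max(1,4A^2N^2)$,
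$$I'\le-\frac2NI^2\big(1-ANI^{-1/2}\big)<0,$$
and therefore
$$I\le-\frac N2\big(I^{-1}+2ANI^{-3/2}\big)I' .$$
The set $\{I>I_*\}$ is thus empty or an initial interval. Integrate the last inequality over that interval, and use $I\le I_*$ elsewhere. ∎

For a density $\rho$, define
$$I(\rho)=\int\frac{|\nabla\rho|^2}\rho,\qquad I_H(\rho)=\int\frac{|\nabla^H\rho|^2}\rho,\qquad I_V(\rho)=\int\frac{(\xi\rho)^2}\rho .$$

**Proposition 4.2.** *Under $(\mathrm T_K)$,*
$$\mathrm{Ent}(\rho)-\mathrm{Ent}(P_1\rho)\le n\log(1+I_H(\rho))+\tfrac12\log(1+I_V(\rho))+C(n,K). \tag{4.1}$$
*On a Riemannian manifold satisfying $(\mathrm R_K)$,*
$$\mathrm{Ent}(\rho)-\mathrm{Ent}(P_1\rho)\le\tfrac m2\log(1+I(\rho))+C(m,K). \tag{4.2}$$

*Proof.* The left side equals $\int_0^1I(\rho_t)\,dt$. With $w=\log\rho_t$, formula (3.1) gives
$$I'=-2\int\big(|\nabla^2w|^2+\mathrm{Ric}(\nabla w,\nabla w)\big)\rho_t . \tag{4.3}$$
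In the Sasaki case $I=I_H+I_V$. Write $\nabla w=X+z\xi$, with $X=\nabla^Hw$ and $z=\xi w$.

*The vertical part.* Since $\xi$ is Killing, $\partial_tz=\Delta z+2\langle\nabla w,\nabla z\rangle$. So (3.1) gives
$$I_V'=-2\int|\nabla z|^2\rho_t .$$
Also $I_V=-\int(\xi z)\rho_t$, whence $I_V'\le-2I_V^2$. Lemma 4.1 applies with $N=1$.

*The horizontal part.* The horizontal block of $\nabla^2w$ is the symmetric endomorphism $DX+z\Phi$. As $\Phi$ is skew, its squared norm is $|DX|^2-2nz^2$. The mixed block is $\nabla^Hz+\Phi X$, and $\nabla^2w(\xi,\xi)=\xi z$. Hence
$$|\nabla^2w|^2=|DX|^2-2nz^2+2|\nabla^Hz+\Phi X|^2+(\xi z)^2 .$$
Together with (2.1), this gives
$$|\nabla^2w|^2+\mathrm{Ric}(\nabla w,\nabla w)-|\nabla z|^2=|DX|^2+\mathrm{Ric}^T(X,X)+|\nabla^Hz+2\Phi X|^2-4|X|^2 .$$
Put $Z=\int|DX|^2\rho_t$. Subtract the formula for $I_V'$ from (4.3), and use the transverse form of (2.3) with $\psi=\rho_t$:
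$$I_H'\le-2Z+2(K^2+4)I_H+4K\sqrt{I_HZ}+2K\int|X|^3\rho_t .$$

Since $\langle X,\nabla\rho_t\rangle=|X|^2\rho_t$, integration by parts gives
$$I_H=-\int(\operatorname{tr}DX)\rho_t\le\sqrt{2nZ}$$
and
$$\int|X|^4\rho_t=-\int\big(|X|^2\operatorname{tr}DX+2\langle D_XX,X\rangle\big)\rho_t\le(\sqrt{2n}+2)\Big(Z\int|X|^4\rho_t\Big)^{1/2}.$$
By Cauchy–Schwarz, $\int|X|^3\rho_t\le(\sqrt{2n}+2)\sqrt{I_HZ}$. Thus Lemma 4.1 applies to $I_H$ with $N=2n$. This proves (4.1).

For (4.2), apply (2.3) directly in (4.3). The same two integrations by parts, with $X=\nabla w$ and $\nabla$ in place of $D$, verify the hypotheses of Lemma 4.1 with $N=m$. ∎

## 5. Smoothing operators

Assume the hypotheses of Theorem B. Constants now depend only on $n,K,\delta$.

Since $\xi$ is Killing, $\Delta_H$ and $\xi$ commute, and complex $L^2$ has an orthonormal basis of smooth joint eigenfunctions. For $a,b>0$, the operator $a\Delta_H+b\xi^2$ is the Laplacian of the metric $a^{-1}g^T+b^{-1}\eta\otimes\eta$, whose normalized measure is again $\mu$. Define
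$$T_{r,\ell}=\exp\big(r^2\Delta_H+(r^4+\ell^2)\xi^2\big),\qquad0<r\le1,\quad0\le\ell\le1 .$$

**Proposition 5.1.** *For every Lipschitz function $f$,*
$$\|T_{r,\ell}f\|_\infty\le\frac C{r^{2n}\max(r^2,\ell)}\|f\|_1, \tag{5.1}$$
$$\|f-T_{r,\ell}f\|_1\le Cr\|\nabla^Hf\|_1+2\ell\|\xi f\|_1 . \tag{5.2}$$

*Proof.* By approximation we may take $f$ smooth.

*Proof of (5.1).* Let $a,b\in(0,2]$. Put $\mathcal L=a\Delta_H+b\xi^2$ and $\mathcal E(f)=a\|\nabla^Hf\|_2^2+b\|\xi f\|_2^2$.

If $f>0$ and $\|f\|_2=1$, then
$$1+I_H(f^2)\le\frac{4(1+\mathcal E(f))}a,\qquad 1+I_V(f^2)\le\frac{4(1+\mathcal E(f))}b .$$
Jensen's inequality, (4.1), Lemma 2.2 and (3.7) therefore give
$$-2\log\|f\|_1\le\mathrm{Ent}(f^2)\le\log\Theta+\tfrac m2\log(1+\mathcal E(f)),\qquad\Theta=Ca^{-n}b^{-1/2}.$$
By homogeneity, every smooth $f>0$ satisfies the Nash inequality
$$\|f\|_2^{2+4/m}\le\Theta^{2/m}\big(\mathcal E(f)+\|f\|_2^2\big)\|f\|_1^{4/m}.$$

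For a density $\rho$, the function $y(s)=\|e^{s(\mathcal L-1)}\rho\|_2^2$ thus satisfies $y'\le-2\Theta^{-2/m}y^{1+2/m}$. Hence $y(\frac12)\le(m/2)^{m/2}\Theta$. By positivity and duality,
$$\|e^{\mathcal L}\|_{1\to\infty}\le\|e^{\mathcal L/2}\|_{1\to2}^2\le C\Theta .$$
Take $a=r^2$ and $b=r^4+\ell^2$.

*Proof of (5.2).* The metric $g_r=r^{-2}g^T+r^{-4}\eta\otimes\eta$ is a transverse homothety of $g$, so it is again Sasaki [BG]. It has the same $H$, $D$ and $\mathrm{Ric}^T$ as $g$, and therefore satisfies $(\mathrm T_{rK})$. Since $r\le1$, it satisfies $(\mathrm T_K)$, and hence $(\mathrm R_{2K})$ by Lemma 2.2.

The heat operator of $g_r$ at time $1$ is $A_r:=T_{r,0}$. Let $B_r$ be its heat operator at time $\frac12$. Applying (3.5) to $g_r$, which requires no diameter bound, gives
$$r\|\nabla^HB_r\varphi\|_\infty+r^2\|\xi B_r\varphi\|_\infty\le C\|\varphi\|_\infty . \tag{5.3}$$
Since $A_r=B_r^2$ and $\xi A_r=B_r\xi B_r$,
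$$\|\nabla^HA_r\varphi\|_\infty\le Cr^{-1}\|\varphi\|_\infty,\qquad\|\nabla^H\xi A_r\varphi\|_\infty\le Cr^{-3}\|\varphi\|_\infty .$$

The last identity in (2.2) turns a Reeb derivative into a horizontal divergence. So for smooth $\varphi$,
$$\begin{aligned}\frac d{dr}\int\varphi\,A_rf&=\int f\,(2r\Delta_H+4r^3\xi^2)A_r\varphi\\&=-\int\Big\langle\nabla^Hf,\;2r\nabla^HA_r\varphi+\frac{2r^3}n\Phi\nabla^H\xi A_r\varphi\Big\rangle .\end{aligned}$$
This is at most $C\|\nabla^Hf\|_1\|\varphi\|_\infty$ in absolute value. Also $A_rf\to f$ in $L^2$ as $r\to0$. Integrating in $r$ gives $\|f-A_rf\|_1\le Cr\|\nabla^Hf\|_1$.

Finally, if $\tau_s$ is the Reeb flow, then
$$e^{\ell^2\xi^2}f=(4\pi)^{-1/2}\int_{\mathbb R}(f\circ\tau_{\ell s})\,e^{-s^2/4}\,ds .$$
Hence $\|f-e^{\ell^2\xi^2}f\|_1\le2\ell\|\xi f\|_1$. Since $T_{r,\ell}=A_re^{\ell^2\xi^2}$ and $A_r$ contracts $L^1$, (5.2) follows. ∎

## 6. Proofs of the Sobolev inequalities

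The next lemma is the truncation argument of [BCLS]. Let $\mathcal F$ be the space of Lipschitz functions, or the subspace of Reeb-invariant ones. Let $W(f)$ be a nonnegative linear combination of $\|f\|_1$, $\|\nabla f\|_1$, $\|\nabla^Hf\|_1$ and $\|\xi f\|_1$.

**Lemma 6.1.** *Let $\nu>1$. Suppose that for every $r>0$ there is an operator $T_r$ with*
$$\|f-T_rf\|_1\le rW(f),\qquad\|T_rf\|_\infty\le\Theta r^{-\nu}\|f\|_1\qquad(f\in\mathcal F).$$
*Then $\|f\|_{\nu/(\nu-1)}\le C_\nu\Theta^{1/\nu}W(f)$ for all $f\in\mathcal F$.*

*Proof.* We may assume $f\ge0$. For $k\in\mathbb Z$ put $f_k=\min((f-2^k)_+,2^k)$ and $a_k=\mu\{f>2^k\}$. Then $f_k\in\mathcal F$, $\|f_k\|_1\le2^ka_k$ and $\sum_kW(f_k)\le W(f)$.

If $a_k>0$, take $r=(2\Theta a_k)^{1/\nu}$, so that $|T_rf_k|\le2^{k-1}$. Since $f_k=2^k$ on $\{f>2^{k+1}\}$,
$$2^{k-1}a_{k+1}\le(2\Theta a_k)^{1/\nu}W(f_k).$$
This also holds when $a_k=0$.

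Put $\sigma=\nu/(\nu-1)$, $b_k=2^{k\sigma}a_k$ and $\Sigma=\sum_kb_k<\infty$. The last inequality reads
$$b_{k+1}\le2^{\sigma+1}(2\Theta b_k)^{1/\nu}W(f_k).$$
Summing gives $\Sigma\le2^{\sigma+1}(2\Theta\Sigma)^{1/\nu}W(f)$. The lemma follows because $\|f\|_\sigma^\sigma\le2^\sigma\Sigma$. ∎

### Proof of Theorem B

Put
$$\mathcal H_p(f)=\|\nabla^Hf\|_p+\|f\|_p,\qquad\mathcal V_p(f)=\|\xi f\|_p+\|f\|_p .$$
By Proposition 5.1, Lemma 6.1 applies to each row of the following table, for any $\lambda>0$. When one of the two indices of $T$ exceeds $1$, we set $T_r=0$. This is allowed because $\|f\|_1\le rW(f)$ in that case.

| Functions | $T_r$ | $\nu$ | $\Theta$ | $W$ |
|---|---|---|---|---|
| all | $T_{r,0}$ | $Q$ | $C$ | $C\mathcal H_1$ |
| all | $T_{r,\lambda r}$ | $m$ | $C/\lambda$ | $C(\mathcal H_1+\lambda\mathcal V_1)$ |
| basic | $T_{r,1}$ | $2n$ | $C$ | $C\mathcal H_1$ |

In the inequality produced by the second row, choose $\lambda=\mathcal H_1(f)/\mathcal V_1(f)$. We obtain the case $p=1$ of
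$$\begin{gathered}\|f\|_{Qp/(Q-p)}\le C\mathcal H_p(f),\qquad\|f\|_{mp/(m-p)}\le C\mathcal H_p(f)^{1-1/m}\mathcal V_p(f)^{1/m},\\ \|f\|_{2np/(2n-p)}\le C\mathcal H_p(f)\quad(f\text{ basic}).\end{gathered} \tag{6.1}$$

For $1<p<\nu$, put $p^*=\nu p/(\nu-p)$ and $\gamma=p(\nu-1)/(\nu-p)$. Then $\big\||f|^\gamma\big\|_{\nu/(\nu-1)}=\|f\|_{p^*}^\gamma$. Hölder's inequality gives
$$\mathcal H_1(|f|^\gamma)\le\gamma\|f\|_{p^*}^{\gamma-1}\mathcal H_p(f),$$
and likewise for $\mathcal V$. Applying the case $p=1$ to $|f|^\gamma$ proves (6.1) in general.

It remains to prove the Poincaré inequality
$$\Big\|f-\int f\Big\|_p\le C\|\nabla^Hf\|_p . \tag{6.2}$$
For $p=1$ it follows from (3.7) and (5.2), since $P_1=T_{1,0}$.

For $p>1$, let $c$ be a median of $f$, and put $F=|f-c|^{p-1}(f-c)$. Then $0$ is a median of $F$, so
$$\|f-c\|_p^p=\|F\|_1\le\Big\|F-\int F\Big\|_1\le Cp\,\|f-c\|_p^{p-1}\|\nabla^Hf\|_p .$$
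Since $\|f-\int f\|_p\le2\|f-c\|_p$, this proves (6.2). Together, (6.1) and (6.2) give (a), (b) and (c). ∎

### Proof of Theorem A

We use the Perelman-type estimates of Collins [C1, Theorem 1.3]; see also He [He]. They state that along the flow the transverse Ricci potential $u$ satisfies $|\nabla u|\le C$, and that the distance between any two Reeb orbits is at most $C$. Here $C=C(g(0))$. By Lemma 2.1, $(\mathrm T_K)$ holds uniformly in time.

Every closed Sasaki manifold has a closed Reeb orbit $O$ [BG, §7.4]. Its length is constant along the flow, since $\xi$ is fixed and has unit length. The Reeb flow is isometric, so every point lies within distance $C$ of $O$. Thus the diameter is uniformly bounded, and Theorem B applies.

For optimality, fix the metric and consider three families of bump functions $f_\epsilon$:

- for (a), $\chi(x/\epsilon,y/\epsilon,z/\epsilon^2)$ in Darboux coordinates with $\eta=dz-\sum y_i\,dx_i$;
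- for (b), $\chi(d(x_0,\cdot)/\epsilon)$;
- for (c), the basic function $\chi(d(O,\cdot)/\epsilon)$.

Here $\chi$ is a compactly supported cutoff equal to $1$ near the origin. The relevant gradient is $O(1/\epsilon)$. Both the support and the set $\{f_\epsilon=1\}$ have measure comparable to $\epsilon^\nu$, with $\nu=Q,m,2n$ respectively.

An inequality with $L^q$ on the left, applied to $f_\epsilon-\int f_\epsilon$, forces $\epsilon^{\nu/q}\le C\epsilon^{\nu/p-1}$ as $\epsilon\to0$. Hence $q\le\nu p/(\nu-p)$. ∎

### Proof of Theorem C and the corollary

Repeat the proof of (5.1) with $\mathcal L=t\Delta$ and with (4.2) in place of (4.1). It gives $\|P_t\|_{1\to\infty}\le Ct^{-m/2}$ for $t\le1$. By (3.5),
$$\Big|\int\varphi\,(f-P_tf)\Big|=\Big|\int_0^t\!\!\int\langle\nabla f,\nabla P_s\varphi\rangle\,d\mu\,ds\Big|\le C\sqrt t\,\|\nabla f\|_1\|\varphi\|_\infty .$$
Apply Lemma 6.1 with $\nu=m$ and $W(f)=C(\|\nabla f\|_1+\|f\|_1)$, taking $T_r=P_{r^2}$ for $r\le1$ and $T_r=0$ otherwise. The passage to $p>1$ and the proof of (6.2) are unchanged, with $\nabla$ in place of $\nabla^H$. This proves Theorem C.

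Along the flow in the corollary, Song and Tian [ST] proved that $\mathrm{Ric}(\omega)+i\partial\bar\partial u=-\chi$, with $0\le\chi\le C\omega$ and $|\nabla u|\le C$. Jian and Song [JS] proved a uniform diameter bound. Both results are restated in [ZZ, §2]. Now apply Lemma 2.1 and Theorem C. ∎

## 7. Proof of Theorem D

**Upper bound.** By (6.1), $\|f\|^2_{2Q/(Q-2)}\le C(\|\nabla^Hf\|_2^2+\|f\|_2^2)$. By the theorem of Davies and Carlen–Kusuoka–Stroock [Da, CKS], such an inequality implies
$$k_s(x,y)\le Cs^{-Q/2}e^{-d_{cc}(x,y)^2/(Cs)}\qquad(0<s\le1),$$
with constants depending only on $Q$ and the Sobolev constant.

**Lower bound on the diagonal.** First consider any Riemannian $m$-manifold $M$ satisfying $(\mathrm R_{2K})$, and let $\rho=p_s(x,\cdot)$ with $s\le1$. By (3.4), $I(\rho)\le C/s$. Since entropy decreases along the heat flow, (3.6) and (4.2) give
$$\log p_1(x,x)\ge\mathrm{Ent}(P_1\rho)\ge\mathrm{Ent}(\rho)+\tfrac m2\log s-C .$$
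Apply (3.2) with $\varphi=-d(x,\cdot)^2/s$. As $s\to0$,
$$\mathrm{Ent}(\rho)\ge-\frac1s\int d(x,\cdot)^2\rho-\log\int e^{-d(x,\cdot)^2/s}=-2m-\log\frac{(\pi s)^{m/2}}{\mathrm{Vol}(M)}+o(1).$$
Thus $p_1(x,x)\ge c(m,K)\mathrm{Vol}(M)$.

The metric $g_r$ has volume $r^{-Q}\mathrm{Vol}(g)$. So the kernel of $A_r$ satisfies $A_r(x,x)\ge cr^{-Q}$.

Choose an orthonormal basis with $-\Delta_He_j=\alpha_je_j$ and $\xi e_j=i\beta_je_j$. Pairing the last identity in (2.2) with $\bar e_j$ gives $2n|\beta_j|\le\alpha_j$. As $\alpha_j+\beta_j^2$ are the eigenvalues of $-\Delta$, the expansion of $k_s$ converges smoothly. We conclude that
$$k_{r^2}(x,x)=\sum_je^{-r^2\alpha_j}|e_j(x)|^2\ge A_r(x,x)\ge cr^{-Q}.$$

**Gradient bound.** By (5.1), $\|B_r\|_{2\to\infty}\le Cr^{-Q/2}$. With (5.3), this gives $\|\nabla^HA_r\|_{2\to\infty}\le Cr^{-1-Q/2}$.

If $\alpha_j\le r^{-2}$, the eigenvalue of $A_r$ on $e_j$ is at least $e^{-2}$. Hence
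$$\sum_{\alpha_j\le r^{-2}}|\nabla^He_j(y)|^2\le Cr^{-Q-2}\qquad(0<r\le1).$$
Summing over dyadic ranges of $\alpha_j$ gives $\sum_je^{-s\alpha_j}|\nabla^He_j(y)|^2\le Cs^{-Q/2-1}$. By Cauchy–Schwarz and the upper bound, $|\nabla_y^Hk_s(x,y)|\le Cs^{-(Q+1)/2}$. Therefore, for a uniform $c>0$,
$$k_s(x,y)\ge cs^{-Q/2}\qquad\text{whenever }d_{cc}(x,y)\le c\sqrt s,\quad s\le1. \tag{7.1}$$

**Volume bounds.** Integrating (7.1) and using $\mu(S)=1$ gives $\mu(B_{cc}(x,r))\le Cr^Q$ for all $r>0$.

Now sum the Gaussian upper bound over dyadic annuli. For a uniform large $R\geq 1$, at most half of the mass of $k_s(x,\cdot)$ lies outside $B_{cc}(x,R\sqrt s)$. Since $k_s\le Cs^{-Q/2}$, this ball has measure at least $cs^{Q/2}$. This proves the lower volume bound.

**Gaussian lower bound.** Divide a minimizing horizontal path from $x$ to $y$ into $N=\lceil1+9d_{cc}(x,y)^2/(c^2s)\rceil$ equal pieces, with $c$ as in (7.1). In the $N$-fold semigroup identity for $k_s$, integrate only over the balls of radius $\frac c3\sqrt{s/N}$ about the division points. By (7.1) and the lower volume bound,
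$$k_s(x,y)\ge C^{-N}s^{-Q/2}.$$
This is the asserted bound. Along the Sasaki–Ricci flow the volume is constant, and $K$ and $\delta$ are uniform by the proof of Theorem A. ∎

## References

[BaG] F. Baudoin, N. Garofalo, *Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries*, arXiv:1101.3590.

[BBG] F. Baudoin, M. Bonnefont, N. Garofalo, *A sub-Riemannian curvature-dimension inequality, volume doubling property and the Poincaré inequality*, arXiv:1007.1600.

[BCLS] D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, *Sobolev inequalities in disguise*, Indiana Univ. Math. J. 44 (1995).

[BG] C. Boyer, K. Galicki, *Sasakian Geometry*, Oxford University Press, 2008.

[BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[BK] F. Baudoin, B. Kim, *Sobolev, Poincaré and isoperimetric inequalities for subelliptic diffusion operators satisfying a generalized curvature dimension inequality*, arXiv:1203.3789.

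[C1] T. C. Collins, *The transverse entropy functional and the Sasaki–Ricci flow*, Trans. Amer. Math. Soc. 365 (2013); arXiv:1103.5720.

[C2] T. C. Collins, *Uniform Sobolev inequality along the Sasaki–Ricci flow*, arXiv:1104.1151.

[CKS] E. Carlen, S. Kusuoka, D. Stroock, *Upper bounds for symmetric Markov transition functions*, Ann. Inst. H. Poincaré Probab. Statist. 23 (1987).

[Da] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.

[He] W. He, *The Sasaki–Ricci flow and compact Sasakian manifolds of positive transverse holomorphic bisectional curvature*, arXiv:1103.5807.

[JS] W. Jian, J. Song, *Diameter estimates for long-time solutions of the Kähler–Ricci flow*, Geom. Funct. Anal. 32 (2022).

[L] M. Ledoux, *On improved Sobolev embedding theorems*, Math. Res. Lett. 10 (2003).

[RW] M. Röckner, F.-Y. Wang, *Log-Harnack inequality for stochastic differential equations in Hilbert spaces and its consequences*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 13 (2010).

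[ST] J. Song, G. Tian, *Bounding scalar curvature for global solutions of the Kähler–Ricci flow*, Amer. J. Math. 138 (2016).

[St] K.-T. Sturm, *Distribution-valued Ricci bounds for metric measure spaces, singular time changes, and gradient estimates for Neumann heat flows*, arXiv:1910.13712.

[SWZ] K. Smoczyk, G. Wang, Y. Zhang, *The Sasaki–Ricci flow*, Internat. J. Math. 21 (2010).

[TZ] G. Tian, Q. S. Zhang, *Isoperimetric inequality under Kähler Ricci flow*, arXiv:1203.1400.

[W] B. Wang, *Ricci flow on orbifold*, arXiv:1003.0151.

[Y] R. Ye, *The logarithmic Sobolev and Sobolev inequalities along the Ricci flow*, Commun. Math. Stat. 3 (2015).

[Z] Q. S. Zhang, *A uniform Sobolev inequality under Ricci flow*, Int. Math. Res. Not. (2007), with erratum.

[ZZ] L. Zhang, Z. Zhang, *Convergence of scalar curvature of long time Kähler–Ricci flow on Kähler manifold*, arXiv:2606.17402.
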